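\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\rule{1ex}{1.4ex}\vspace{1em}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{{\bf Sharp bounds for the structure constants of heavy primary
states in two-dimensional conformal field theory}}
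\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every compact unitary two-dimensional conformal field
theory, the expectation value of a field of weight $(p,\bar p)$ in any
Virasoro primary state of weight $(h,\bar h)$ is
$O((1+h)^{p/2}(1+\bar h)^{\bar p/2})$. The exponents are optimal. As a
consequence, heavy primary states have thermodynamic limits along
subsequences.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

A two-dimensional conformal field theory is described by its spectrum and
by the structure constants of its operator product expansion \cite{BPZ}.
Of particular interest are the constants $C_{HaH}$ in which $a$ is a fixed
field and $H$ is a primary state of large energy. They are the expectation
values of local observables in highly excited states. They therefore enter
the study of eigenstate thermalization (see \cite{LDL}, \cite{BDDP} and
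\cite{DP}), of macroscopic limits in the conformal bootstrap (see
\cite{JMZ}) and of black hole microstates (see \cite{KM}, \cite{FKLW} and
\cite{CMMT}).

Dimensional analysis predicts how large these constants can be. A primary
state of weight $(h,\bar h)$ has uniform left and right energy densities
of orders $h$ and $\bar h$. So a field of weight $(p,\bar p)$ should have
an expectation value of order at most $h^{p/2}\bar h^{\bar p/2}$.
Lashkari, Dymarsky and Liu \cite{LDL} obtained this growth law for spinless
states by assuming that a thermodynamic limit exists. To our knowledge,
neither the law nor the existence of such limits has been derived from the
axioms of conformal field theory.

Earlier results are of two kinds. Averages of structure constants over
many states were computed in \cite{KM} and \cite{CMMT}, and bounded by
Tauberian methods in \cite{P} and \cite{DKP}. The number of states in
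these averages grows exponentially in $\sqrt h$, which leaves room for
exceptional states. Individual states are controlled by polynomial energy
bounds, which are a hypothesis in \cite{CKLW} and \cite{AMT}. For unitary
vertex operator algebras, that is, for chiral theories, such bounds were
obtained recently in \cite{V1} and, assuming integrability, in \cite{V2}
(see also \cite{V3}). The estimate in Section 5 of \cite{V1} gives
$C_{HaH}=O(h^{p})$. An estimate valid for all states cannot reach the
exponent $p/2$ in general (see \cite{CTW} and the appendix).

In this paper we prove the predicted law. For every compact unitary
theory, chiral or not, and every field $a$ of weight $(p,\bar p)$, there
is a constant $K_a$ such that
\begin{equation}\label{law}
|C_{HaH}|\le K_a\,(1+h)^{p/2}(1+\bar h)^{\bar p/2}
\end{equation}
for all unit Virasoro primary vectors $H$. We take no average, and we do
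not assume rationality, modular invariance or a large central charge. The
exponents are optimal, and our bound also has the optimal dependence on
$(p,\bar p)$ up to a factor $e^{O(\sqrt p+\sqrt{\bar p})}$. The constants
depend on the theory only through its central charges $c,\bar c$ and the
four-point functions of its fields of dimension at most $R$, where $R$ is
any fixed number larger than $(c+\bar c)/24$. We also bound the
off-diagonal constants, construct thermodynamic limits along
subsequences, and deduce a criterion for $C_2$-cofiniteness. We do not
prove eigenstate thermalization itself: the limits may depend on the
subsequence, as they do for the free boson.

The proof has two steps. First we apply the quantum energy inequality of
Flanagan \cite{Fl} and Fewster and Hollands \cite{FH} to the state created
by $H$ and its conjugate. Through crossing symmetry, this gives a
differential inequality for the four-point function of $H$, analogous to
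the Li--Yau inequality \cite{LY}. It shows that, at cross ratios of order
$1/h$, a fixed proportion of the value $M$ of this function comes from
finitely many light fields. Then we show by the Cauchy--Schwarz inequality
that each of these fields contributes $O(\sqrt M)$. Hence $M$ is bounded.
Four-point functions of a vector and its conjugate are also combined with
the Cauchy--Schwarz inequality in \cite{V1}. The treatment of a four-point
function as a probability distribution on weights follows \cite{KKO} and
\cite{PR}.

Here is the plan of the paper. Section 1 recalls the axioms and the
quantum energy inequality. Section 2 contains the basic facts on
four-point functions, and Section 3 proves the differential inequality.
The main results are stated and proved in Section 4. Section 5 gives the
application to $C_2$-cofiniteness. The appendix (Section 6) works out the
free boson, which shows that the results are sharp.

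\section{Unitary full vertex operator algebras}

By a compact unitary conformal field theory we mean a simple unitary full
vertex operator algebra in the sense of Moriwaki \cite{M} and Adamo,
Moriwaki and Tanimoto \cite{AMT}. In this section we list the properties
that we shall use.

A bold letter denotes a pair, such as $\bk=(k,\bar k)$ or
$\bx=(x,\bar x)$. The two entries are independent, and the complex
conjugate of $z$ is written $z^*$. Operations on pairs are performed entry
by entry, and a number is identified with a constant pair. For a weight
$\bk$ we put
$$
\bx^{\bk}=x^k\bar x^{\bar k},\qquad |\bk|=k+\bar k,\qquad
\sigma(\bk)=k-\bar k,
$$
with $0^0=1$. Inner products are antilinear in the first variable.

Throughout the paper, $V$ is a simple unitary full vertex operator
algebra. The following properties are axioms or standard consequences of
them (see Section 2.2 of \cite{AMT}).

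\begin{enumerate}

\item The {\it spectrum}: $V$ is the orthogonal direct sum of its weight
spaces $V_{\bk}$, with projections $P_{\bk}$. Only weights with
$k,\bar k\ge0$ and $\sigma(\bk)\in\mathbb Z$ occur. The space
$\bigoplus_{|\bk|\le R}V_{\bk}$ is finite-dimensional for every $R$, and
$V_{(0,0)}$ is spanned by the unit vector $\one$.

\item The {\it Virasoro operators}: There are commuting representations
$L(n)$ and $\bar L(n)$ of the Virasoro algebra, of central charges
$c,\bar c\ge0$. They satisfy $L(n)^*=L(-n)$ and $\bar L(n)^*=\bar L(-n)$,
and $L(0),\bar L(0)$ act on $V_{\bk}$ as $k,\bar k$.

\item The {\it vertex operators}: For $a\in V_{\bp}$, $b\in V_{\bq}$ and
$z\in\mathbb C^\times$, the element $Y(a,z)b\in\prod_{\bk}V_{\bk}$
satisfies
$$
P_{\bk}Y(a,z)b=(z,z^*)^{\bk-\bp-\bq}\,P_{\bk}Y(a,1)b.
$$
We have $Y(\one,z)=1$ and the skew-symmetry
$$
Y(a,z)b=e^{zL(-1)+z^*\bar L(-1)}Y(b,-z)a .
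$$

\item The {\it Ward identities}: A homogeneous vector is
{\it quasi-primary} if it is annihilated by $L(1)$ and $\bar L(1)$. It is
{\it primary} if it is annihilated by $L(n)$ and $\bar L(n)$ for all
$n>0$. For a primary $a\in V_{\bp}$ and all $n$,
$$
[L(n),Y(a,z)]=\bigl(z^{n+1}\partial_z+(n+1)pz^n\bigr)Y(a,z),
$$
and similarly for $\bar L(n)$. For a quasi-primary $a$ this holds when
$|n|\le1$.

\item The {\it conjugation}: There is an antiunitary involution
$a\mapsto a^\dagger$ preserving weights, quasi-primary vectors and primary
vectors, such that
$$
\la u,Y(a^\dagger,1)v\ra=\la Y(a,1)u,v\ra
$$
for quasi-primary $a$ and all $u,v\in V$. (On $V_{\bp}$ it is
$(-1)^{\sigma(\bp)}$ times the involution $\phi$ of \cite{AMT}.)

\item The {\it crossing symmetry}: For $a_1,\dots,a_4\in V$, the series
$$
\la a_4,Y(a_3,1)Y(a_2,z)a_1\ra,\qquad
\la a_4,Y(Y(a_2,z-1)a_3,1)a_1\ra,
$$
summed over the intermediate weights, converge absolutely for $0<|z|<1$
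and for $0<|1-z|<1$, respectively. Their sums agree when both conditions
hold.

\end{enumerate}

A simple unitary vertex operator algebra (see \cite{DL} and \cite{CKLW})
is the special case in which $\bar L(n)=0$ for all $n$. The
{\it structure constants} of $V$ are the numbers
$$
C_{dab}=\la d,Y(a,1)b\ra .
$$

The one analytic result that we quote is the quantum energy inequality.
For $v\in V$, the {\it energy density} of $v$ is the real trigonometric
polynomial
$$
T_v(\theta)=\sum_{n\in\mathbb Z}\la v,L(n)v\ra e^{-in\theta}.
$$

\begin{thm}[Fewster--Hollands]\label{qei}
For $v\in V$ and real $f\in C_c^\infty(-\pi,\pi)$,
$$
\int f^2\,T_v\,d\theta+\frac c6\,\|v\|^2
\int\Bigl(f'^2-\frac{f^2}4\Bigr)d\theta\ge0 .
$$
The same holds for $\bar L(n)$ and $\bar c$.
\end{thm}

This is Theorem 4.1 of \cite{FH}, which applies to unitary highest weight
Virasoro modules by Section 5 of that paper. Our space $V$ is an
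orthogonal direct sum of such modules. In \cite{FH} the inequality is
written on the line, for unit vectors, as
$$
\int G\,\la\Theta\ra\,d\tau\ge-\frac{c}{12\pi}
\int\bigl(\partial_\tau\sqrt G\bigr)^2d\tau .
$$
The form above results from the substitutions $\tau=\tan(\theta/2)$,
$G=f^2\,d\tau/d\theta$ and $\la\Theta\ra=(d\theta/d\tau)^2T_v/2\pi$.

\section{Four-point functions}

In this section we write the crossing symmetry in terms of inner products
and derive from it a first estimate for structure constants.

\begin{defn}
{\rm For a unit quasi-primary vector $b$ and $\bz\in[0,1)^2$, let
$$
\psi^b_{\bk}=P_{\bk}Y(b^\dagger,1)b,\qquad
F_b(\bz)=\sum_{\bk}\|\psi^b_{\bk}\|^2\,\bz^{\bk}.
$$
We call $F_b$ the {\it four-point function} of $b$, and we put
$\kappa_b=F_b(\frac12,\frac12)^{1/2}$.}
\end{defn}

The series converges because $\la b,Y(b,1)Y(b^\dagger,z)b\ra$ does. The
function $F_b$ is nondecreasing in each variable. Since
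$\la\one,Y(b^\dagger,1)b\ra=\la Y(b,1)\one,b\ra=1$, we have
$\psi^b_{(0,0)}=\one$ and $F_b\ge1$.

Fix an orthonormal basis $\mathcal B$ of the span of the quasi-primary
vectors, consisting of homogeneous vectors. Write
$(p)_j=p(p+1)\cdots(p+j-1)$. Put $g_0=1$ and, for $p>0$,
$$
g_p(z)=\sum_{j\ge0}\frac{(p)_j^2}{j!\,(2p)_j}\,z^{p+j}.
$$
Since $(p)_j\le(2p)_j$, we have $g_p(z)\le z^p(1-z)^{-p}$. In particular,
\begin{equation}\label{block}
g_p(z)\le(2z)^p\qquad(0\le z\le\tfrac12).
\end{equation}

\begin{lemma}\label{basic}
Let $b\in V_{\bq}$ be a unit quasi-primary vector.
\begin{enumerate}
\item For every $u\in V_{\bk}$,
\begin{equation}\label{three}
C_{bub}=(-1)^{\sigma(\bk)}\la\psi^b_{\bk},u\ra .
\end{equation}
\item For $n=1$, and for all $n\ge1$ if $b$ is primary,
\begin{equation}\label{ward}
L(n)\psi^b_{\bk+(n,0)}=(k+(n-1)q)\,\psi^b_{\bk},
\end{equation}
and similarly for $\bar L(n)$.
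\item We have $F_{b^\dagger}=F_b$ and
\begin{equation}\label{expansion}
F_b(\bz)=\sum_{\bp}\ \sum_{a\in\mathcal B\cap V_{\bp}}
|C_{bab}|^2\,g_p(z)\,g_{\bar p}(\bar z).
\end{equation}
\end{enumerate}
\end{lemma}
\pf
Since $b$ is quasi-primary, skew-symmetry gives
$$
\la b,Y(u,1)b\ra=\la b,Y(b,-1)u\ra=(-1)^{\sigma(\bk)}\la b,Y(b,1)u\ra,
$$
and conjugation turns this into (\ref{three}). To obtain (\ref{ward}),
apply the Ward identity for $Y(b^\dagger,z)$ to $b$ and compare
components.

The nonzero vectors $L(-1)^j\bar L(-1)^{l}a$, for
$a\in\mathcal B\cap V_{\bp}$ and $j,l\ge0$, form an orthogonal basis of
$V$ as $\bp$ varies. Their squared norms are
$j!\,(2p)_j\,l!\,(2\bar p)_l$. By (\ref{ward}) with $n=1$,
$$
\la L(-1)^j\bar L(-1)^la,\ \psi^b_{\bp+(j,l)}\ra
=(p)_j(\bar p)_l\,\la a,\psi^b_{\bp}\ra .
$$
Parseval's identity and (\ref{three}) now give (\ref{expansion}). Finally,
skew-symmetry gives
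$|\la a,Y(b,1)b^\dagger\ra|=|\la a,Y(b^\dagger,1)b\ra|$ for
$a\in\mathcal B$. So the expansions of $F_b$ and $F_{b^\dagger}$ agree.
\epfv

\begin{prop}\label{crossing}
Let $a\in V_{\bp}$ and $b\in V_{\bq}$ be unit quasi-primary vectors. For
all $\bx\in(0,1)^2$,
\begin{equation}\label{cross}
\sum_{\bk}\|P_{\bk}Y(a,1)b\|^2\,\bx^{\bk-\bp-\bq}
=\sum_{\bk}\la\psi^b_{\bk},\psi^{a^\dagger}_{\bk}\ra\,(1-\bx)^{\bk-2\bp}.
\end{equation}
In particular,
\begin{equation}\label{self}
\bx^{-2\bq}F_b(\bx)=(1-\bx)^{-2\bq}F_b(1-\bx).
\end{equation}
\end{prop}
\pf
Let $U=\{x\in\mathbb C: |x|<1,\ |1-x|<1\}$, and first take $\bx=(x,x^*)$
with $x\in U$. The left-hand side of (\ref{cross}) is then
$\la b,Y(a^\dagger,1)Y(a,x)b\ra$. Also,
$$
P_{\bk}Y(a,x-1)a^\dagger
=(-1)^{\sigma(\bk)}(1-\bx)^{\bk-2\bp}\,\psi^{a^\dagger}_{\bk}.
$$
By (\ref{three}), the right-hand side is therefore
$\la b,Y(Y(a,x-1)a^\dagger,1)b\ra$. So (\ref{cross}) holds at these points
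by crossing symmetry.

Since $k,\bar k\ge0$ in both series, they converge locally uniformly for
$\bx\in U\times U$, where we use principal branches. Their sums are
holomorphic and agree when $\bar x=x^*$, so they agree on $U\times U$.
Taking $a=b^\dagger$ gives (\ref{self}).
\epfv

\begin{cor}\label{mixed}
For $a,b$ as above and $\by\in(0,\frac12]^2$,
$$
\sum_{\bk}\|P_{\bk}Y(a,1)b\|^2\,(1-\by)^{\bk-\bq}
\le\kappa_a\,\by^{-2\bp}\,F_b(2y^2,2\bar y^2)^{1/2}.
$$
\end{cor}
\pf
Put $\bx=1-\by$ in (\ref{cross}) and use $(1-\by)^{-\bp}\ge1$ on the left.
On the right, write
$\by^{\bk}=(2y^2,2\bar y^2)^{\bk/2}(\frac12,\frac12)^{\bk/2}$ and apply
the Cauchy--Schwarz inequality, together with $F_{a^\dagger}=F_a$.
\epfv

\section{Energy densities and a differential inequality}

In this section $H$ is a unit primary vector of weight $\bh$, and we write
$F=F_H$ and $\psi_{\bk}=\psi^H_{\bk}$. For $\bz\in(0,1)^2$, the numbers
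$\|\psi_{\bk}\|^2\bz^{\bk}/F(\bz)$ form a probability distribution on the
weights. The means of $k$ and $\bar k$ are
$$
\eta=z\,\partial_z\log F(\bz),\qquad
\bar\eta=\bar z\,\partial_{\bar z}\log F(\bz).
$$
Our goal is to bound them from above. It is convenient to work with
\begin{equation}\label{mu}
\mu=(1-z)\eta-2hz
=z(1-z)\,\partial_z\log\bigl((1-\bz)^{2\bh}F(\bz)\bigr).
\end{equation}
Each statement below has a barred counterpart with the same proof.

\begin{thm}\label{hill}
For all $\bz\in(0,1)^2$ and all real $\varphi\in C_c^\infty(\mathbb R)$,
\begin{multline}\label{hill-eq}
\mu\int\frac{\varphi^2\,ds}{1+z\sinh^2s}
\le 4hz(1-z)\int\frac{\varphi^2\sinh^2s\;ds}{(1+z\sinh^2s)^2}\\
+\frac c6\int\Bigl(\varphi'^2+\frac{\varphi^2}4\Bigr)ds .
\end{multline}
\end{thm}
\pf
Put $\bx=1-\bz$ and $r=\sqrt x$. Consider the vectors
$$
\Psi_m=F(\bx)^{-1/2}\sum_{|\bk|\le m}\bx^{\bk/2}\psi_{\bk}\in V ,
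$$
whose norms tend to $1$ as $m\to\infty$. We first compute the limit of
their energy densities.

Let $D=x\,\partial_x\log F(\bx)$. Then $\la\Psi_m,L(0)\Psi_m\ra$ increases
to $D$. For $n\ge1$, formula (\ref{ward}) shows that
$\la\Psi_m,L(\pm n)\Psi_m\ra$ increases to
$$
\frac{r^n}{F(\bx)}\sum_{\bk}(k+(n-1)h)\,\|\psi_{\bk}\|^2\bx^{\bk}
=r^n(D+(n-1)h).
$$
These limits are summable in $n$. Hence $T_{\Psi_m}$ converges uniformly
to
$$
T(\theta)=D\,\Pi+2h\,\mathrm{Re}\,(u^2),
$$
where
$$
u=\frac{re^{i\theta}}{1-re^{i\theta}},\qquad
\Pi=1+2\,\mathrm{Re}\,u=\frac{z}{|1-re^{i\theta}|^2}.
$$
Since $|1+u|^2=\Pi/z$, we have $|u|^2=\Pi/z-\Pi$. Therefore
$$
2\,\mathrm{Re}\,(u^2)=4(\mathrm{Re}\,u)^2-2|u|^2
=(\Pi-1)^2-\frac{2\Pi}z+2\Pi .
$$
The logarithmic derivative of (\ref{self}) gives
$(D-2h)/x=(2h-\eta)/z$, that is,
$$
D=\frac{2h}z-2h-\frac\mu z .
$$
Combining these formulas, we obtain
\begin{equation}\label{density}
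T=h(\Pi-1)^2-\frac\mu z\,\Pi .
\end{equation}
Applying Theorem \ref{qei} to $\Psi_m$ and letting $m\to\infty$, we get
\begin{equation}\label{qei-T}
\int f^2T\,d\theta+\frac c6\int\Bigl(f'^2-\frac{f^2}4\Bigr)d\theta\ge0
\end{equation}
for every real $f\in C_c^\infty(0,\pi)$.

It remains to change variables. Let $\rho=(1-r)/(1+r)$, so that
$z=4\rho/(1+\rho)^2$. Parametrize $\theta\in(0,\pi)$ by $s\in\mathbb R$
through
$$
\tau=\tan(\theta/2)=\sqrt\rho\,e^s .
$$
Then $d\theta/ds=\sin\theta=2\tau/(1+\tau^2)$. Take
$f=\varphi\sqrt{\sin\theta}$. We have
\begin{align*}
\int\Bigl(f'^2-\frac{f^2}4\Bigr)d\theta
&=\int\Bigl(\bigl(\varphi'+\tfrac12\varphi\cos\theta\bigr)^2
-\tfrac14\varphi^2\sin^2\theta\Bigr)ds\\
&=\int\Bigl(\varphi'^2+\frac{\varphi^2}4\Bigr)ds,
\end{align*}
because $\int\varphi\varphi'\cos\theta\,ds
=\frac12\int\varphi^2\sin^2\theta\,ds$. Also,
$$
\int f^2T\,d\theta=\int\varphi^2\,T\sin^2\theta\,ds.
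$$
From the identities
$$
\Pi=\frac{\rho(1+\tau^2)}{\rho^2+\tau^2},\qquad
\Pi-1=\frac{(1-\rho)(\rho-\tau^2)}{\rho^2+\tau^2},
$$
$$
(1+\tau^2)(\rho^2+\tau^2)=\tau^2(1+\rho)^2(1+z\sinh^2s),
$$
we find
$$
\Pi\sin^2\theta=\frac z{1+z\sinh^2s},\qquad
(\Pi-1)\sin\theta=-\frac{2\sqrt{z(1-z)}\,\sinh s}{1+z\sinh^2s}.
$$
Substituting these and (\ref{density}) into (\ref{qei-T}) gives
(\ref{hill-eq}).
\epfv

\begin{cor}\label{mu-bounds}
For all $\bz\in(0,1)^2$ and $\ell>0$,
\begin{equation}\label{mu1}
\mu\le4hz(1-z)\sinh^2\ell
+\frac c{24}\Bigl(1+\frac{\pi^2}{\ell^2}\Bigr)(1+z\sinh^2\ell).
\end{equation}
Consequently,
\begin{equation}\label{mu2}
\mu\le(8+2c)\bigl(1+\sqrt{hz(1-z)}\,\bigr).
\end{equation}
\end{cor}
\pf
Let $\varphi(s)=\cos(\pi s/2\ell)$ on $[-\ell,\ell]$ and $\varphi=0$
elsewhere. Inequality (\ref{hill-eq}) holds for this function by
approximation in $H^1_0(-\ell,\ell)$. Let $I>0$ be the integral on its
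left-hand side. The first integral on the right is at most
$I\sinh^2\ell$. The second equals
$\frac14(1+\pi^2/\ell^2)\int\varphi^2ds$, and
$\int\varphi^2ds\le(1+z\sinh^2\ell)I$. Dividing by $I$ gives (\ref{mu1}).

Now put $\lambda=hz(1-z)$ and $\ell=(1+\lambda)^{-1/4}\le1$. Then
$\sinh^2\ell\le2\ell^2\le2$, and (\ref{mu1}) gives
$$
\mu\le8\sqrt{1+\lambda}+\frac c8\bigl(1+\pi^2\sqrt{1+\lambda}\,\bigr)
\le(8+2c)\sqrt{1+\lambda}.
$$
This implies (\ref{mu2}).
\epfv

\begin{rema}
{\rm The positivity of $L(0)$ alone says that $D\ge0$, or
$\eta\le2h/(1-z)$. Bounds of this order hold in any dimension (compare
\cite{KKO} and \cite{PR}). The Virasoro algebra gives much more: by
(\ref{mu2}), $\eta$ stays bounded as $h\to\infty$ with $z=O(1/h)$.}
\end{rema}

\section{Bounds for structure constants and thermodynamic limits}

Fix a number $R>(c+\bar c)/24$, and let $R'$ be the average of $R$ and
$(c+\bar c)/24$. Choose first $\ell$ large and then
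$\varepsilon\in(0,\frac12]$ small so that
\begin{equation}\label{epsilon}
\frac1{1-\varepsilon}\Bigl(4\varepsilon+8\varepsilon\sinh^2\ell
+\frac{c+\bar c}{24}\Bigl(1+\frac{\pi^2}{\ell^2}\Bigr)
(1+\varepsilon\sinh^2\ell)\Bigr)\le R'.
\end{equation}
Put
$$
A=(8+2c+2\bar c)(\pi+\varepsilon^{-1/2}),\qquad
\Lambda=\sum_{a\in\mathcal B,\ |\wt a|\le R}\kappa_a,\qquad
K=\Bigl(\frac{4^RR\,\Lambda}{R-R'}\Bigr)^2 .
$$
The numbers $\varepsilon$ and $A$ depend only on $c$, $\bar c$ and $R$.
The sum defining $\Lambda$ is finite.

For a primary vector of weight $\bh$, we write
$\bN=(N,\bar N)=(1+h,1+\bar h)$ and
$\bz_0=(\varepsilon/N,\varepsilon/\bar N)$. The main step is the following
estimate.

\begin{prop}\label{key}
Every unit primary vector $H$ satisfies $F_H(\bz_0)\le K$.
\end{prop}
\pf
Let $M=F_H(\bz_0)$, so that $1\le M<\infty$. The numbers $z_0$, $\bar z_0$,
$hz_0$ and $\bar h\bar z_0$ are at most $\varepsilon$. Hence (\ref{mu}),
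(\ref{mu1}), their barred counterparts and (\ref{epsilon}) give
$\eta+\bar\eta\le R'$ at $\bz_0$.

By Markov's inequality, the weights with $|\bk|>R$ have total probability
at most $R'/R$. In (\ref{expansion}), the remaining weights arise only
from vectors $a$ with $|\wt a|\le R$. Using (\ref{block}), we obtain
\begin{equation}\label{light}
\Bigl(1-\frac{R'}R\Bigr)M\le
\sum_{a\in\mathcal B,\ |\wt a|\le R}|C_{HaH}|^2\,(2\bz_0)^{\wt a}.
\end{equation}

Next apply Corollary \ref{mixed} with $b=H$ and
$(2y^2,2\bar y^2)=\bz_0$, keeping only the term $\bk=\bh$ on the left.
This gives
$$
|C_{HaH}|^2\le\|P_{\bh}Y(a,1)H\|^2
\le\kappa_a\,(\bz_0/2)^{-\wt a}\sqrt M .
$$
So the right-hand side of (\ref{light}) is at most $4^R\Lambda\sqrt M$.
Dividing by $\sqrt M$ and squaring, we get $M\le K$.
\epfv

The differential inequality extends this estimate to all cross ratios.

\begin{thm}[bound for four-point functions]\label{four}
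Let
$$
\Phi(h,z)=(1-z)^{-2h-A}\exp\bigl(A\sqrt{(1+h)z}\,\bigr).
$$
For every unit primary vector $H$ of weight $\bh$ and all
$\bz\in[0,1)^2$,
$$
F_H(\bz)\le K\,\Phi(h,z)\,\Phi(\bar h,\bar z).
$$
\end{thm}
\pf
By continuity we may assume that $z,\bar z>0$. Let
$E(\bz)=(1-\bz)^{2\bh}F_H(\bz)$. By (\ref{mu}) and (\ref{mu2}),
$$
\partial_z\log E\le(8+2c)
\Bigl(\frac1z+\frac1{1-z}+\frac{\sqrt h}{\sqrt{z(1-z)}}\Bigr).
$$
For $z>z_0$, integrate from $z_0$ to $z$. Since
$\log(z/z_0)\le\sqrt{Nz/\varepsilon}$ and $2\arcsin\sqrt z\le\pi\sqrt z$,
we find, for every $\bar z$,
$$
\log\frac{E(z,\bar z)}{E(z_0,\bar z)}
\le A\sqrt{Nz}+A\log\frac1{1-z}.
$$
The corresponding estimate holds in the variable $\bar z$. At the point
$$
(\min(z,z_0),\ \min(\bar z,\bar z_0))
$$
we have $E\le F_H\le K$ by Proposition \ref{key}. Moving from this point
to $\bz$ one variable at a time proves the theorem.
\epfv

We can now prove the main result. Put $B(h,0)=1$ and, for $p>0$,
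$$
B(h,p)=\Bigl(1+\frac p{2N}\Bigr)^{2N}\Bigl(1+\frac{2N}p\Bigr)^{p},
\qquad N=1+h .
$$

\begin{thm}[bound for diagonal structure constants]\label{main}
For every unit primary vector $H$ of weight $\bh$ and every unit vector
$a\in V_{\bp}$,
\begin{equation}\label{main-eq}
|C_{HaH}|^2\le K\,e^{2A(\sqrt p+\sqrt{\bar p})}\,B(h,p)\,B(\bar h,\bar p).
\end{equation}
The same bound holds for the sum of $|C_{HaH}|^2$ over an orthonormal
basis of $V_{\bp}$. In particular, (\ref{law}) holds with
$$
K_a=\sqrt K\exp\bigl(2+|\bp|/2+A\sqrt p+A\sqrt{\bar p}\,\bigr).
$$
\end{thm}
\pf
By (\ref{three}), the sum over an orthonormal basis equals
$\|\psi^H_{\bp}\|^2$, which is at most $\bz^{-\bp}F_H(\bz)$. Choose
$z=p/(2N+p)$ and $\bar z=\bar p/(2\bar N+\bar p)$. Then $Nz\le p/2$ and
$(1-z)^{-1}=1+p/2N\le e^{\sqrt p}$. Hence
$$
z^{-p}\,\Phi(h,z)\le B(h,p)\,e^{2A\sqrt p},
$$
and Theorem \ref{four} gives (\ref{main-eq}). For the last assertion, note
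that
$$
B(h,p)\le e^pN^p(1+2/p)^p\le e^{p+2}N^p
$$
when $p>0$.
\epfv

\begin{thm}[bound for off-diagonal structure constants]\label{off}
Let $H$ be a unit primary vector of weight $\bh$, and let $a\in V_{\bp}$
be a unit quasi-primary vector. If $t\ge\sqrt{1+h}$ and
$\bar t\ge\sqrt{1+\bar h}$, then
$$
\sum_{k\le h+t,\ \bar k\le\bar h+\bar t}\|P_{\bk}Y(a,1)H\|^2
\le e^2\,(2/\varepsilon)^{|\bp|}\,\kappa_a\sqrt K\;\bt^{2\bp}.
$$
The right-hand side therefore bounds $|C_{daH}|^2$ for every unit vector
$d$ whose weight lies in the range of summation.
\end{thm}
\pf
Apply Corollary \ref{mixed} with $y=\sqrt{\varepsilon/2}\,/t$ and
$\bar y=\sqrt{\varepsilon/2}\,/\bar t$. We have $2y^2\le z_0$ and
$2\bar y^2\le\bar z_0$, so $F_H(2y^2,2\bar y^2)\le K$. For $k\le h+t$,
$$
(1-y)^{k-h}\ge(1-y)^t\ge e^{-2yt}\ge e^{-1},
$$
and the same estimate holds for the barred variables.
\epfv

\begin{cor}\label{uniform}
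Fix $c$, $\bar c$, $R>(c+\bar c)/24$, $\Lambda_0$ and $\Delta$. Consider
all theories with these central charges and with $\Lambda\le\Lambda_0$.
The structure constants of their unit primary vectors with weights
$|\bk|\le\Delta$ are uniformly bounded.
\end{cor}
\pf
Theorem \ref{four} bounds $\kappa_a$ uniformly for such primary vectors
$a$. Now apply Theorem \ref{off} with $t=\bar t=1+\Delta$.
\epfv

When $c=\bar c$, the number $R$ may be arbitrarily close to $c/12$. Thus
the fields of dimension up to just above the black hole threshold control
all the structure constants of the theory.

We turn to thermodynamic limits. For unit quasi-primary vectors
$a\in V_{\bp}$ and $H$, put
$$
G^a_H(\by)=\sum_{\bk}\la\psi^H_{\bk},\psi^{a^\dagger}_{\bk}\ra\,\by^{\bk}
\qquad(|y|,|\bar y|<1).
$$
Here $y$ and $\bar y$ may be complex, with any choice of arguments. By
Proposition \ref{crossing}, $\by^{-2\bp}G_H^a(\by)$ is the two-point
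function of $a^\dagger$ and $a$ at separation $\by$ in the state $H$. The
thermodynamic limit is taken by measuring this separation in the units
$N^{-1/2}$ and $\bar N^{-1/2}$.

\begin{thm}[existence of thermodynamic limits]\label{limit}
Let $H_j$ be unit primary vectors with $h_j,\bar h_j\to\infty$. Then there
is a subsequence along which the following statements hold.
\begin{enumerate}
\item For every $\bk$, the vectors $\bN_j^{-\bk/2}\psi^{H_j}_{\bk}$
converge to a vector $\xi_{\bk}\in V_{\bk}$. Hence
$\bN_j^{-\bk/2}C_{H_juH_j}$ converges for every $u\in V_{\bk}$.
\item For every unit quasi-primary vector $a$, the series
$$
G^a(\bs)=\sum_{\bk}\la\xi_{\bk},\psi^{a^\dagger}_{\bk}\ra\,\bs^{\bk}
$$
converges absolutely for all $s$ and $\bar s$. Uniformly for bounded $|s|$
and $|\bar s|$,
$$
G^a_{H_j}\bigl(sN_j^{-1/2},\ \bar s\bar N_j^{-1/2}\bigr)
\longrightarrow G^a(\bs).
$$
\end{enumerate}
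For a vertex operator algebra, the same holds with the barred variables
omitted.
\end{thm}
\pf
Proposition \ref{key} gives
$\bN_j^{-\bk}\|\psi^{H_j}_{\bk}\|^2\le K\varepsilon^{-|\bk|}$. There are
countably many weight spaces, and each is finite-dimensional. So the first
statement follows from a diagonal argument and (\ref{three}).

For the second, fix $S>0$ and take $j$ so large that $N_j,\bar N_j>16S^2$.
The Cauchy--Schwarz inequality gives, for every $m$,
$$
\sum_{|\bk|\ge m}\bN_j^{-\bk/2}\|\psi^{H_j}_{\bk}\|\,
\|\psi^{a^\dagger}_{\bk}\|\,S^{|\bk|}
\le2^{-m}\kappa_a\,
F_{H_j}\Bigl(\frac{8S^2}{N_j},\frac{8S^2}{\bar N_j}\Bigr)^{1/2}.
$$
By Theorem \ref{four}, the last factor is bounded independently of $j$.
By Fatou's lemma, the same uniform bound holds for the limiting series.
Thus the tails are uniformly small for $|s|,|\bar s|\le S$, while the
finitely many terms with $|\bk|<m$ converge.
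\epfv

\begin{rema}
{\rm For a primary field of weight $\bp\ne0$, a Gibbs state on the line
with finite inverse temperatures $\beta,\bar\beta$ would give
$$
\Bigl(\frac{\pi s/\beta}{\sin(\pi s/\beta)}\Bigr)^{2p}
\Bigl(\frac{\pi\bar s/\bar\beta}{\sin(\pi\bar s/\bar\beta)}\Bigr)^{2\bar p}
$$
in place of $G^a$. This function is unbounded on
$(0,\beta)\times(0,\bar\beta)$, whereas $G^a$ is bounded there. So in a
fixed theory, the limits of primary states never have these thermal
two-point functions, and the ``forbidden singularities'' of \cite{FKLW} do
not appear in the limit. This agrees with the discussion in \cite{DP}.}
\end{rema}

\section{A criterion for $C_2$-cofiniteness}

In this section $V$ is a simple unitary vertex operator algebra, and
weights are single integers. For $a\in V_p$ we write
$Y(a,z)=\sum_m a(m)z^{-m-p}$.

Recall from \cite{Z} that $C_2(V)$ is the graded subspace spanned by the
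vectors $a(-p-1)b$ with $a\in V_p$ and $b\in V$. It contains $a(m)b$ for
all $m<-p$, and it contains $L(-1)V$. The quotient $V/C_2(V)$ is a
commutative associative algebra, on which $L(-2)$ acts as multiplication
by the class of the conformal vector. One calls $V$ {\it $C_2$-cofinite}
if this quotient is finite-dimensional. In that case $L(-2)^n\one$ lies in
$C_2(V)$ for some $n$, a relation closely tied to the modular differential
equations for characters (see \cite{Z} and \cite{GK}).

Theorem \ref{off} yields the converse. It should be compared with the
equivalence between rationality and $C_2$-cofiniteness for unitary vertex
operator algebras in \cite{V1}, which we do not use.

\begin{thm}
A simple unitary vertex operator algebra $V$ is $C_2$-cofinite if and only
if $L(-2)^n\one\in C_2(V)$ for some $n\ge1$.
\end{thm}
\pf
Suppose that $L(-2)^n\one\in C_2(V)$ but that $W=C_2(V)^\perp$ is
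infinite-dimensional. The operators $L(-1)$, $L(-2)^n$ and $L(-k)$ for
$k\ge3$ map $V$ into $C_2(V)$, and $L(-2)$ preserves $C_2(V)$. So $L(1)$,
$L(2)^n$ and $L(k)$ for $k\ge3$ annihilate $W$, and $L(2)$ preserves $W$.
For a nonzero homogeneous $v\in W$, the last nonzero vector $L(2)^jv$ is
therefore primary, of weight at least $\wt v-2n$. Thus $W$ contains unit
primary vectors $H$ of arbitrarily large weight $h$.

Any $a\in V_p$ is a sum of vectors $L(-1)^jd$ with $d$ quasi-primary.
Hence $a(m)$ and $a(-m)^*$ are linear combinations of operators $d(m)$
with $d$ quasi-primary of weight at most $p$. For $m>p$, the adjoint
$d^\dagger(-m)$ of $d(m)$ maps $V$ into $C_2(V)$, so $a(m)H=0$. For each
fixed $m$, Theorem \ref{off} gives
$$
\|a(m)H\|+\|a(-m)^*H\|=O(h^{p/2})\qquad(h\to\infty).
$$

Now let $u=a(-p-1)b$ with $b\in V_q$, so that $\wt u=p+q+1$. Then
$$
u(0)=-\sum_{m<-p}(m+p)\,a(m)b(-m)-\sum_{m\ge-p}(m+p)\,b(-m)a(m).
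$$
The first sum maps $V$ into $C_2(V)$. Therefore
$$
\la H,u(0)H\ra=-\sum_{m=-p}^{p}(m+p)\,\la b(-m)^*H,\ a(m)H\ra
=O\bigl(h^{(\wt u-1)/2}\bigr).
$$
By linearity, this estimate holds for every homogeneous $u\in C_2(V)$. For
$u=L(-2)^n\one$ it gives $\la H,u(0)H\ra=O(h^{n-1/2})$.

On the other hand, since $H$ is primary, every homogeneous $v$ satisfies
\begin{align*}
\la H,(L(-2)v)(0)H\ra&=\la H,\bigl(v(1)L(-1)+v(0)L(0)\bigr)H\ra\\
&=(\wt v+h)\,\la H,v(0)H\ra .
\end{align*}
For $u=L(-2)^n\one$ this gives $\la H,u(0)H\ra=h(h+2)\cdots(h+2n-2)$,
which is a contradiction for large $h$.
\epfv

\section{Appendix: The free boson}

Let $L\ne0$ be a positive definite even lattice and $V_L$ its vertex
operator algebra \cite{FLM}, which is simple and unitary \cite{DL}. We use
it to test the conclusions and the hypotheses of Section 4.

For $\alpha\in L$, the vector $H=e^\alpha$ is a unit primary vector of
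weight $h=(\alpha,\alpha)/2$. The formula for its vertex operator gives
$$
\sum_k\psi^H_k=\exp\Bigl(-\sum_{n>0}\frac{\alpha(-n)}n\Bigr)\one,\qquad
F_H(z)=(1-z)^{-2h}.
$$
So $\mu=0$, and the factor $(1-z)^{-2h}$ in Theorem \ref{four} is exactly
the four-point function of this example.

\begin{prop}
For an integer $p\ge1$, let $\gamma_p(h)$ be the sum of $|C_{HaH}|^2$ over
$a\in\mathcal B$ of weight $p$, where $H=e^\alpha$. As $h\to\infty$,
$$
\gamma_p(h)\sim\frac{(2h)^p}{p!},\qquad
B(h,p)\sim\Bigl(\frac{2eh}p\Bigr)^p .
$$
\end{prop}
\pf
By (\ref{expansion}), $(1-z)^{-2h}=1+\sum_{p\ge1}\gamma_p(h)g_p(z)$. The
coefficient of $z^p$ on the left is $(2h)_p/p!$, and
$g_p(z)=z^p+\cdots$ does not depend on $h$. By induction, $\gamma_p$ is a
polynomial in $h$ with leading term $(2h)^p/p!$. The second formula follows
from the definition of $B$.
\epfv

Thus the exponent $p/2$ in (\ref{law}) cannot be lowered. By Stirling's
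formula, the dependence of (\ref{main-eq}) on $p$ is also optimal up to a
factor $e^{O(\sqrt p)}$. The tensor product of $V_L$ with an
antiholomorphic copy of itself shows the same for $p$ and $\bar p$
simultaneously. The states $e^{j\alpha}$ and $e^{-j\alpha}$ give opposite
expectation values to the current $\alpha(-1)\one$, so the passage to a
subsequence in Theorem \ref{limit} is necessary.

Finally, we show that ``primary'' cannot be replaced by ``quasi-primary''
in Theorem \ref{main}. Let $J\in L\otimes\mathbb R$ be a unit vector. The
vector
$$
a=J(-3)J(-1)\one-\tfrac34J(-2)^2\one
$$
is quasi-primary of weight $4$, and
$$
a(0)=\frac14J(0)^2+\sum_{m>0}\frac{5m^2+1}2\,J(-m)J(m).
$$
Let $Q_n$ be the span of the vectors $J(-m)J(m-n)\one$ with $0<m<n$. These
are eigenvectors of $a(0)$, with eigenvalues at least
$$
\tfrac52\bigl(m^3+(n-m)^3\bigr)\ge\tfrac58n^3 .
$$
We have $\dim Q_n=\lfloor n/2\rfloor$ and $L(1)Q_n\subset Q_{n-1}$. So for
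even $n$ the space $Q_n$ contains a unit quasi-primary vector $b$. It
satisfies $C_{bab}\ge\frac58n^3$, whereas (\ref{law}) would give $O(n^2)$.

\begin{thebibliography}{CMMT}

\bibitem[AMT]{AMT}
M. S. Adamo, Y. Moriwaki and Y. Tanimoto, Osterwalder-Schrader axioms for
unitary full vertex operator algebras, arXiv:2407.18222.

\bibitem[BDDP]{BDDP}
P. Basu, D. Das, S. Datta and S. Pal, On thermality of CFT eigenstates,
arXiv:1705.03001.

\bibitem[BPZ]{BPZ}
A. A. Belavin, A. M. Polyakov and A. B. Zamolodchikov, Infinite conformal
symmetry in two-dimensional quantum field theory, {\em Nucl. Phys.}
{\bf B241} (1984), 333--380.

\bibitem[CKLW]{CKLW}
S. Carpi, Y. Kawahigashi, R. Longo and M. Weiner, From vertex operator
algebras to conformal nets and back, {\em Mem. Amer. Math. Soc.}
{\bf 254} (2018), no. 1213.

\bibitem[CTW]{CTW}
S. Carpi, Y. Tanimoto and M. Weiner, Local energy bounds and strong
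locality in chiral CFT, {\em Comm. Math. Phys.} {\bf 390} (2022),
169--192.

\bibitem[CMMT]{CMMT}
S. Collier, A. Maloney, H. Maxfield and I. Tsiares, Universal dynamics of
heavy operators in CFT$_2$, arXiv:1912.00222.

\bibitem[DKP]{DKP}
D. Das, Y. Kusuki and S. Pal, Universality in asymptotic bounds and its
saturation in 2D CFT, arXiv:2011.02482.

\bibitem[DL]{DL}
C. Dong and X. Lin, Unitary vertex operator algebras, {\em J. Algebra}
{\bf 397} (2014), 252--277.

\bibitem[DP]{DP}
A. Dymarsky and K. Pavlenko, Generalized Gibbs ensemble of 2d CFTs at
large central charge in the thermodynamic limit, arXiv:1810.11025.

\bibitem[FH]{FH}
C. J. Fewster and S. Hollands, Quantum energy inequalities in
two-dimensional conformal field theory, {\em Rev. Math. Phys.} {\bf 17}
(2005), 577--612.

\bibitem[FKLW]{FKLW}
A. L. Fitzpatrick, J. Kaplan, D. Li and J. Wang, On information loss in
AdS$_3$/CFT$_2$, arXiv:1603.08925.

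\bibitem[Fl]{Fl}
\'E. \'E. Flanagan, Quantum inequalities in two-dimensional Minkowski
spacetime, {\em Phys. Rev.} {\bf D56} (1997), 4922--4926.

\bibitem[FLM]{FLM}
I. B. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex Operator Algebras
and the Monster}, Academic Press, 1988.

\bibitem[GK]{GK}
M. R. Gaberdiel and C. A. Keller, Modular differential equations and null
vectors, arXiv:0804.0489.

\bibitem[JMZ]{JMZ}
D. Jafferis, B. Mukhametzhanov and A. Zhiboedov, Conformal bootstrap at
large charge, arXiv:1710.11161.

\bibitem[KKO]{KKO}
H. Kim, P. Kravchuk and H. Ooguri, Reflections on conformal spectra,
arXiv:1510.08772.

\bibitem[KM]{KM}
P. Kraus and A. Maloney, A Cardy formula for three-point coefficients: how
the black hole got its spots, arXiv:1608.03284.

\bibitem[LDL]{LDL}
N. Lashkari, A. Dymarsky and H. Liu, Eigenstate thermalization hypothesis
in conformal field theory, arXiv:1610.00302.

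\bibitem[LY]{LY}
P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger
operator, {\em Acta Math.} {\bf 156} (1986), 153--201.

\bibitem[M]{M}
Y. Moriwaki, Two-dimensional conformal field theory, full vertex algebra
and current-current deformation, {\em Adv. Math.} {\bf 427} (2023),
109125.

\bibitem[P]{P}
S. Pal, Bound on asymptotics of magnitude of three point coefficients in
2D CFT, arXiv:1906.11223.

\bibitem[PR]{PR}
D. Poland and G. Rogelberg, Maximally heavy dynamics in the causal
diamond, arXiv:2603.28853.

\bibitem[V1]{V1}
{\em The equivalence of rationality and $C_2$-cofiniteness for unitary
vertex operator algebras}, preprint, arXiv:2612.44915.

\bibitem[V2]{V2}
{\em Integrable VOAs}, preprint, arXiv:2612.14770.

\bibitem[V3]{V3}
{\em Strong locality and sharp insertion radii for unitary vertex operator
algebras}, preprint, arXiv:2612.34460.

\bibitem[Z]{Z}
Y. Zhu, Modular invariance of characters of vertex operator algebras,
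{\em J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

\end{thebibliography}

\end{document}
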